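\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\begin{center}{\Large Theories of Leptonic Flavor with One Free Parameter}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
I classify the lepton mixing patterns with one free parameter that residual flavor and CP symmetries can produce, for all finite flavor groups $G_f$ and for Dirac as well as Majorana neutrinos. Only three reach a region that contains the present $3\sigma$ ranges of the mixing angles. One is the known pattern of $\Delta(6n^2)$ with a fixed first column. The other two are new and come from $\Sigma(360\times3)$ and $\Sigma(216\times3)$. The pattern of $\Sigma(360\times3)$ is the only one with $0.291<\sin^2\theta_{12}<0.316$, the interval preferred since JUNO. It requires Dirac neutrinos. With $\theta_{13}$ as the only input it gives $\sin^2\theta_{12}=0.311$, together with either $\sin^2\theta_{23}=0.446$ and $\delta=180^\circ\pm41^\circ$, or $\sin^2\theta_{23}=0.554$ and $\delta=\pm41^\circ$.
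\end{quotation}

\section{Introduction}

With the data of JUNO, the solar mixing angle is known at the percent level. For normal ordering (NO), the global fit~\cite{nufit} including all atmospheric data finds
\begin{equation}\label{data}
s_{12}^2=0.3038^{+0.0054}_{-0.0056},\quad s_{13}^2=0.02237^{+0.00052}_{-0.00060},\quad s_{23}^2=0.480^{+0.025}_{-0.015},\quad \delta=(211^{+27}_{-39})^\circ ,
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. I call a mixing matrix $U=U_{PMNS}$ \emph{viable} if
\begin{equation}\label{box}
0.020\le s_{13}^2\le0.025,\qquad 0.285\le s_{12}^2\le0.325,\qquad 0.41\le s_{23}^2\le0.59 ,
\end{equation}
with $\delta$ arbitrary. This region contains the $3\sigma$ ranges of~\cite{nufit,bari} for both mass orderings.

A finite flavor group $G_f$, broken to residual symmetries $G_e$ and $G_\nu$ in the charged lepton and neutrino sectors, constrains $U$; see the review~\cite{review}. The case in which $U$ is completely fixed has been classified for Majorana neutrinos in~\cite{FG} and studied for Dirac neutrinos in~\cite{HMV,YD15}. The patterns compatible with earlier data have a trimaximal column. They give $s_{12}^2>0.34$ and are no longer viable.

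The next most predictive theories combine $G_f$ with CP and leave one real parameter $\theta$ free~\cite{FHZ,HLS}. They have been worked out for the series $\Delta(3n^2)$, $\Delta(6n^2)$ and $D^{(1)}_{9n,3n}$~\cite{HMM,series} and for individual groups such as $\Sigma(36\times3)$~\cite{Rong}. The widest study is the computer scan~\cite{YD16}. It covers Majorana neutrinos, groups of order less than 2000, and CP transformations that correspond to class-inverting automorphisms. Without CP, the columns of $U$ that a residual $Z_2$ can fix are known analytically for the monomial series and numerically for small groups~\cite{JP,Dutta}. JUNO has put these predictions under pressure~\cite{Dutta,DLLP}.

Here I remove all three restrictions of the scan and treat the problem analytically. Section~2 determines the rows and columns that a finite group can fix. Section~3 adds CP and shows that exactly three patterns are viable (Theorem~\ref{main}). Two of them have, to my knowledge, not appeared before, and section~4 gives the more interesting one explicitly. All statements refer to unbroken residual symmetries. Decimal numbers in the derivations are values of the closed expressions given.

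\section{Theories with non-abelian $G_f$}

Let $G\subset U(3)$ be the finite group through which $G_f$ acts on the left-handed lepton doublets, and let $\bar G$ be $G$ modulo overall phases. The three masses in each sector are distinct. Hence a residual symmetry maps each eigenvector of $m^\dagger m$ to a multiple of itself.

A \emph{frame} is the common eigenbasis $(f_k)$ of an abelian subgroup of $G$ that distinguishes the three generations. An \emph{axis} is the unit eigenvector $v$ for the non-degenerate eigenvalue of an element $Z\in G$ with exactly two distinct eigenvalues. I assume:
\begin{quote}
(S) The residual symmetry of one sector defines a frame. That of the other sector contains an element $Z$ with an axis $v$.
\end{quote}
The numbers $p_k=|f_k^\dagger v|^2$ then form a column of $(|U_{\ell i}|^2)$ if $Z\in G_\nu$, and a row if $Z\in G_e$. I use $\omega=e^{2\pi i/3}$, $\varphi=(1+\sqrt5)/2$ and the standard basis $e_1,e_2,e_3$. The matrix $E$ is the cyclic permutation $(a,b,c)\mapsto(b,c,a)$.

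\begin{theorem}\label{list}
For every finite $G$, the triple $p$ has a zero entry or is, up to ordering, listed in table~\ref{tab1}.
\end{theorem}

The entries M1--M3 are those of~\cite{JP}. Several others occur in studies of individual groups, e.g.~\cite{HMV,Dutta,GPST}. The derivation below also records where each entry arises, which is needed in section~3.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
 & exact form & values\\ \hline
M1 & $1/3,\ 1/3,\ 1/3$ & \\
M2 & $1/2,\ 1/4,\ 1/4$ & \\
M3 & $\frac23\sin^2(\alpha+2\pi k/3)$, $k=0,1,2$, $\alpha\in\pi\mathbb Q$ & \\ \hline
H1 & $1/2,\ 1/3,\ 1/6$ & \\
H2 & $1/2,\ (3\pm\sqrt3)/12$ & 0.5000, 0.3943, 0.1057\\
H3 & $1/4,\ (3\pm\sqrt3)/8$ & 0.2500, 0.5915, 0.1585\\
H4 & $(1+2\cos(2\pi k/9))^2/9$, $k=1,2,4$ & 0.7124, 0.2017, 0.0859\\ \hline
K1 & $1/2-\sin(2\pi k/7)/\sqrt7$, $k=4,1,2$ & 0.6640, 0.2045, 0.1315\\
K2 & $1/6,\ (5\pm\sqrt{21})/12$ & 0.1667, 0.7985, 0.0348\\
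K3 & $1/4,\ (3\pm\sqrt7)/8$ & 0.2500, 0.7057, 0.0443\\ \hline
V1 & $\varphi^2/4,\ 1/4,\ \varphi^{-2}/4$ & 0.6545, 0.2500, 0.0955\\
V2 & $(2\pi/3,\ 1-\varphi)$ & 0.1273, 0.4363, 0.4363\\
V3 & $(2\pi/3,\ \varphi)$ & 0.8727, 0.0637, 0.0637\\
V4 & $(\pi/2,\ \omega(1-\varphi))$ & 0.6545, 0.0389, 0.3066\\
V5 & $(\pi/2,\ \omega\varphi)$ & 0.0955, 0.8026, 0.1019\\
V6 & $(2\pi/5,\ 0)$ & 0.7236, 0.1382, 0.1382\\
V7 & $(2\pi/5,\ 1-\varphi)$ & 0.2764, 0.3618, 0.3618\\
V8 & $(2\pi/5,\ \omega)$ & 0.3618, 0.5467, 0.0915\\
V9 & $(2\pi/5,\ \omega\varphi)$ & 0.1382, 0.7992, 0.0626\\ \hline
\end{tabular}
\caption{Possible triples $p$ without a zero entry. For V2--V9 the pair $(\vartheta,t)$ is to be inserted in eq.~(\ref{trace}).\label{tab1}}
\end{table}

\begin{proof}
A finite subgroup of $PU(3)$ is reducible, or irreducible and monomial in some orthonormal basis, or one of six primitive groups~\cite{Blich,GL}. The primitive groups are the Hessian group $\Sigma(216)$ and its subgroups of order 36 and 72, the Klein group $PSL(2,7)$, and the Valentiner group $A_6$ and its subgroup $A_5$. The facts about them quoted below are standard~\cite{Blich,GL,facts}.

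\emph{Reducible groups.} An invariant line belongs to every frame, and every axis is parallel or orthogonal to it. So $p$ has a zero entry.

\emph{Monomial groups.} An axis has the form $e_j$ or $(e_j-\lambda e_l)/\sqrt2$ with $|\lambda|=1$. An abelian subgroup permutes the coordinates trivially, by a transposition or cyclically. Its frame is accordingly the standard basis, a basis $\{e_j,(e_l\pm\lambda' e_m)/\sqrt2\}$ or, after rephasing, the eigenbasis $f_k=(\omega^k,\omega^{-k},1)/\sqrt3$ of $E$. The first two give a zero entry or M2. The third gives M1 for $v=e_j$ and M3 for
\begin{equation}\label{vmon}
v=(e^{-i\alpha},-e^{i\alpha},0)/\sqrt2,\qquad Z\propto1-2vv^\dagger,\qquad (ZE)^2\propto\diag(1,e^{6i\alpha},1).
\end{equation}
Finiteness requires $\alpha\in\pi\mathbb Q$. The triple has no zero entry precisely if $e^{6i\alpha}\ne1$.

\emph{Frames of primitive groups.} Suppose that the subgroup defining a frame has no element with three distinct eigenvalues. Up to phases it then contains $\diag(a,1,1)$ and $\diag(1,b,1)$ with $a,b\neq1$. Both matrices $\diag(a,b^{\pm1},1)$ must be degenerate, so $a=b=-1$. A frame is therefore the eigenbasis of a single element, or it consists of the three axes of a four-group $Z_2\times Z_2$.

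\emph{Hessian group.} The group $\Sigma(216)\cong Z_3^2\rtimes SL(2,3)$ is generated by $E$, $\diag(1,1,\omega)$ and the Fourier matrix $F=(\omega^{jk})_{j,k=0}^2/\sqrt3$. It contains all monomial matrices whose non-zero entries are powers of $\omega$. Each element is conjugate to such a matrix or to $F$. The axes form two orbits:
\begin{itemize}
\item twelve axes of order three, $e_j$ and $(1,\omega^a,\omega^b)/\sqrt3$;
\item nine axes of order two, $(e_j-\omega^ae_l)/\sqrt2$.
\end{itemize}
No two of the nine are orthogonal, so there is no four-group. Up to conjugation the frames are
\[
\{e_j\},\qquad \{e_1,\ e_2\pm e_3\},\qquad \{(1,\lambda,\lambda^2):\lambda^3=\omega^a\},\qquad \{(1\pm\sqrt3,1,1),\ (0,1,-1)\},
\]
where normalizations are omitted. The last one belongs to the eigenvalues $\pm1$ and $i$ of $F$.

Discard triples with a zero entry. On the first three frames, the axes $e_j$ and the nine axes fall under the monomial case, and M3 occurs only as $(0.647,0.275,0.078)$. The axes $(1,\omega^a,\omega^b)/\sqrt3$ give M1 on the first frame, H1 on the second, and M1 or H4 on the third. On the last frame the twelve axes give H2 and the nine axes give H3.

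\emph{Klein and Valentiner groups.} Lift these to $\Sigma(168)$ and $\Sigma(360\times3)$ in $SU(3)$. Every axis belongs to a half-turn $Z_v=2vv^\dagger-1$. The traces in the two groups are
\begin{equation}\label{traces}
\{3,-1,0,1,(-1\pm i\sqrt7)/2\}\qquad\text{and}\qquad\omega^k\{3,-1,0,1,\varphi,1-\varphi\}.
\end{equation}
Since $\tr\,Z_uZ_v=4|u^\dagger v|^2-1$ is real, two different axes obey
\begin{equation}\label{overlap}
|u^\dagger v|^2\in\{0,\ 1/4,\ 1/2,\ \varphi^2/4,\ \varphi^{-2}/4\}.
\end{equation}
The frame of a four-group can thus give only M2 or V1.

Apart from elements of order seven, any other frame is the eigenbasis of some $T=\diag(1,e^{i\vartheta},e^{-i\vartheta})$ with $\vartheta=2\pi/3$, $\pi/2$ or $2\pi/5$. Following the idea of~\cite{HS}, I compute $t=\tr\,TZ_v$ in this basis and obtain
\begin{equation}\label{trace}
p_0=\frac{1+\mathrm{Re}\,t}{2(1-\cos\vartheta)},\qquad p_\pm=\frac{1-p_0}{2}\pm\frac{\mathrm{Im}\,t}{4\sin\vartheta}.
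\end{equation}
In the Klein group, $\vartheta=2\pi/3$ gives M1, K2 and, for $t=1$, the triple $(2/3,1/6,1/6)$ of type M3. The value $\vartheta=\pi/2$ gives M2 and K3.

In the Valentiner group the three cases are as follows.
\begin{itemize}
\item For $\vartheta=2\pi/3$, multiplying $T$ by a power of $\omega$ makes $t$ real. The results are M1, $(2/3,1/6,1/6)$, V2 and V3.
\item For $\vartheta=\pi/2$, the vector $f_0$ is the axis of $T^2$, so $p_0$ obeys (\ref{overlap}). This leaves $t=0$, $\omega^{\pm1}$, $\omega^{\pm1}(1-\varphi)$ and $\omega^{\pm1}\varphi$, that is M2, H3, V4 and V5.
\item For $\vartheta=2\pi/5$, positivity of $p$ leaves $t=0$, $1-\varphi$, $\omega^{\pm1}$ and $\omega^{\pm1}\varphi$, that is V6--V9.
\end{itemize}

Finally, let $T$ have order seven. Its normalizer $N$ has order 21 and is monomial in the frame. It permutes the 21 involutions transitively, because their centralizers have order eight. It thus suffices to use Klein's involution $S$. Each row and the diagonal of $S$ consist of the numbers $-(2/\sqrt7)\sin(2\pi k/7)$ with $k=1,2,4$. The diagonal equals $2p-1$, which gives K1.
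\end{proof}

\begin{theorem}\label{viable}
Assume (S) and let $U$ be viable. Then $p$ is either the first column, of type M3 or K1, or the $\mu$ or $\tau$ row, of type H1, H2, V2 or V8 with the entries in increasing order. In the first case
\begin{equation}\label{sumrule}
|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|\qquad\text{and}\qquad s_{12}^2\ge1-\frac{2}{3c_{13}^2}>0.316 .
\end{equation}
For Majorana neutrinos with $m_3\ne0$, only the first case is possible.
\end{theorem}

\begin{proof}
For $\ell=\mu,\tau$ put $r=|U_{\ell3}|^2$ and define
\[
\tan\gamma=\frac{|U_{\ell1}|}{|U_{\ell2}|},\qquad \sin^2\chi=\frac{s_{13}^2\,r}{c_{13}^2\,(1-r)} .
\]
The standard parametrization gives $\sin\gamma=|s_{12}\cos\chi\pm e^{i\delta}c_{12}\sin\chi|$. Hence
\begin{equation}\label{gamma}
|\gamma-\theta_{12}|\le\chi,\quad\text{with equality if }\sin\delta=0 .
\end{equation}
In the region (\ref{box}) one has $32.2^\circ<\theta_{12}<34.8^\circ$, $0.399<r<0.579$ and $\chi<10.82^\circ$. It follows that $21.4^\circ<\gamma<45.6^\circ$ and
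\[
0.658<|U_{e1}|^2<0.701,\quad 0.2778<|U_{e2}|^2<0.319,\quad |U_{\ell1}|^2>0.056,\quad |U_{\ell2}|^2>0.2 .
\]
In particular, no element of $U$ vanishes.

Consider first all entries of table~\ref{tab1} except M3. None contains a number between 0.020 and 0.025, so none is the electron row or the third column. Only K1 has an entry in the range of $|U_{e1}|^2$. Only V4 has one in the range of $|U_{e2}|^2$, but it also has an entry below 0.2. The bounds on $r$ and $\gamma$ leave as $\mu$ or $\tau$ rows the four stated ones and M2. For M2 one has $\gamma=45^\circ$ and $\chi<9.3^\circ$, in conflict with (\ref{gamma}).

The triples M3 and K1 obey $\sum p_k^2=1/2$. If one entry is $y$, the other two are
\[
\tfrac12\left(1-y\pm\sqrt{2y-3y^2}\right).
\]
This excludes M3 from all positions but the first column:
\begin{itemize}
\item The electron row has $\sum p_k^2>1/2$, and the second column has $\sum p_k^2<0.44$.
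\item For the third column, $y=s_{13}^2$ gives $|\cos2\theta_{23}|>0.2$.
\item For the $\mu$ or $\tau$ row, $y=r$ gives an entry below 0.018.
\end{itemize}
The same formula shows that $y\le2/3$. By Heron's formula, $(\sum p_k)^2=2\sum p_k^2$ means that the triangle with sides $\sqrt{p_k}$ is degenerate. This proves (\ref{sumrule}).

A symmetry of a Majorana mass matrix has eigenvalues $\pm1$ on the massive states. For the rows H1, H2, V2 and V8, the group $G_\nu$ contains an element whose eigenvalues on $\nu_2$ and $\nu_3$ have a ratio of order 6, 4, 3 and 5, respectively. This is impossible if $m_3\ne0$.
\end{proof}

\section{Theories with non-abelian $G_f$ and CP}

A CP transformation acts on flavor space as $w\mapsto Xw^*$, with $X$ unitary. Consistency requires $XG^*X^\dagger=G$, and I need this only up to phases~\cite{FHZ,HLS}. In addition to (S), I now assume that the sector which preserves $Z$ also preserves such an $X$.

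The states orthogonal to $v$ form a Bloch sphere. The CP transformation reverses its orientation and fixes the two mass eigenstates on it, so it is a reflection. I call its fixed great circle the \emph{mirror}. The position of the mass eigenstates on the mirror is the free parameter $\theta$. A sector with $Z$ alone has two free parameters, and a sector with CP alone has three. So these are all the breaking schemes in which the counting gives exactly one parameter.

\begin{theorem}\label{main}
Let $G$ be any finite group, and let $U$ be viable. Up to unphysical phases, complex conjugation and the exchange of the $\mu$ and $\tau$ rows, $U$ is one of the following patterns. Each of them is realized.

\medskip\noindent
{\bf A.} The group $G$ is monomial, and
\begin{equation}\label{A}
U=\frac1{\sqrt3}\begin{pmatrix}\sqrt2\sin\alpha_0&\sqrt2\cos\alpha_0&e^{i\psi}\\ \sqrt2\sin\alpha_1&\sqrt2\cos\alpha_1&e^{i\psi}\\ \sqrt2\sin\alpha_2&\sqrt2\cos\alpha_2&e^{i\psi}\end{pmatrix}R_{23}(\theta)K_\nu .
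\end{equation}
Here $\alpha_k=\alpha+2\pi k/3$, the angles $\alpha$ and $\psi$ are rational multiples of $\pi$, $R_{23}$ is a rotation in the 23-plane, and $K_\nu$ is diagonal with entries $\pm1,\pm i$. This pattern has $s_{12}^2>0.316$.

\medskip\noindent
{\bf B.} The group is $\bar G=A_6$, neutrinos are Dirac particles, and
\begin{equation}\label{B}
\begin{aligned}
s_{13}^2&=\frac{9-\sqrt5}{24}-\frac{\sqrt{10}}{12}\cos2\theta-\frac{\sin2\theta}{4\sqrt3\,\varphi}, &\qquad s_{23}^2c_{13}^2&=\frac{\varphi^2}{6},\\
c_{12}^2c_{13}^2&=\frac{\varphi^2}{6}\left(1+\frac{\cos2\theta}{\sqrt2}\right), & J&=\frac{\varphi\,(\cos2\theta-\sqrt6\sin2\theta)}{24\sqrt6},
\end{aligned}
\end{equation}
where $J$ is the Jarlskog invariant and $\theta\approx20^\circ$. This pattern has $0.308<s_{12}^2<0.315$.

\medskip\noindent
{\bf C.} The group is $\bar G=\Sigma(216)$, neutrinos are Dirac particles or have $m_3=0$, and the $\mu$ row is H2. The solar angle is given by eq.~(\ref{hess}) with $s_0^2=(3-\sqrt3)/6$ and $\kappa=1/2$. This pattern has $s_{12}^2<0.291$.
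\end{theorem}

Pattern A is Case 3\,b.1) of~\cite{HMM,review} with general rational angles, equivalently Case I(a) of~\cite{YD16}. Those papers realize it with $\Delta(6n^2)$. The proof uses the following lemma.

\begin{lemma}
Let $\bar G$ be $PSL(2,7)$ or $A_6$. The centralizer of $Z$ contains two four-groups and an element $W$ of order four, which act on the Bloch sphere as half-turns about three orthogonal directions. The mirror is one of the two great circles that pass through the eigenvectors of $W$ and bisect the directions of the four-groups.
\end{lemma}

\begin{proof}
The centralizer is dihedral of order eight. Modulo $Z$ it is $Z_2\times Z_2$, which gives the three half-turns. Its two four-groups represent the two conjugacy classes of four-groups in $\bar G$.

The automorphism induced by $X$ is outer, because the triplet is a complex representation. It also preserves the moduli of traces. Every outer automorphism of $PSL(2,7)$ exchanges the two classes of four-groups. The only outer automorphisms of $A_6$ that fail to do so come from odd permutations. These are excluded, since they exchange elements of order five with $|\tr|=\varphi$ and $|\tr|=\varphi^{-1}$. Hence the reflection exchanges the directions of the two four-groups, and its mirror bisects them.
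\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
I go through the cases of Theorem~\ref{viable}, taking a fixed row to be the $\mu$ row.

\emph{M3 from a monomial group.} I first show that $X$ is monomial. By (\ref{vmon}), the diagonal subgroup $D\subset\bar G$ has at least four elements. The CP transformation maps the coordinate lines to another triple of lines permuted by $\bar G$. The abelian group $D$ acts on this triple through a group of order at most three, so the kernel $D_0$ of the action is non-trivial. The group $D_0$ is normal in $\bar G$. It is thus invariant under cyclic permutations and distinguishes the three coordinate lines. Hence the two triples of lines coincide.

Since $X$ fixes the line of $v$, either $X$ or $ZX$ is diagonal. One may therefore take $X=\diag(e^{-2i\alpha},e^{2i\alpha},e^{2i\psi})$. The matrix $XEX^\dagger E^{-1}$ has finite order, so $\psi\in\pi\mathbb Q$. The vectors $v$, $(e^{-i\alpha},e^{i\alpha},0)/\sqrt2$ and $e^{i\psi}e_3$ are CP invariant, and the mass matrix is real and block-diagonal in this basis. Their components in the frame $f_k$ give (\ref{A}), with a factor $-i$ absorbed in $K_\nu$.

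\emph{M3 from a primitive group.} The Hessian triple has largest entry 0.647 and is not viable. There remains $(2/3,1/6,1/6)$ in $PSL(2,7)$ or $A_6$. The triple $p$ determines the pair $(Z,T)$ up to a change of basis. So I can take $T=E$, $v=(1,1,0)/\sqrt2$ and the electron state $(1,1,1)/\sqrt3$, with $\langle Z,T\rangle=S_4$.

The projection of the electron state orthogonal to $v$ is $e_3/\sqrt3$, and $e_3$ is an axis of a four-group containing $Z$. By the lemma, the mirror stays $45^\circ$ away from this direction of the Bloch sphere. Thus $s_{13}^2\ge\frac13\sin^2(\pi/8)>0.048$, which is not viable.

\emph{K1 and V8.} Here $Z$ and the element $T$ defining the frame generate $\bar G$. Indeed, no proper subgroup of $PSL(2,7)$ contains elements of orders two and seven. For V8 the product $TZ$ has order four, and no proper subgroup of $A_6$ contains elements of orders four and five.

Choose a basis with $T$ diagonal and $v$ real. Complex conjugation fixes $Z$ and inverts $T$, so it is a consistent CP transformation. By the lemma, $W=vv^T+i\,aa^T-i\,bb^T$ with real vectors $a$ and $b$. The two possible mirrors are
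\[
a\cos\xi+b\sin\xi\qquad\text{and}\qquad a\cos\xi+ib\sin\xi .
\]

On the first mirror $\sin\delta=0$. For V8, eq.~(\ref{gamma}) with $\gamma=26.69^\circ$ and $\chi>9.0^\circ$ gives $\theta_{12}>35.6^\circ$ or $\theta_{12}<17.7^\circ$. For K1 the analogous relation is
\[
\theta_{23}=\gamma'\pm\chi',\qquad \tan\gamma'=|U_{\tau1}/U_{\mu1}|,\qquad\tan\chi'=s_{13}\cot\theta_{12}.
\]
Here $\gamma'=38.73^\circ$ or $51.27^\circ$, and $\chi'>11.58^\circ$. Hence $|s_{23}^2-1/2|>0.092$. Neither result is viable.

On the second mirror the squared components of a state are $b_k^2+d_k\cos^2\xi$, where
\[
d_k=a_k^2-b_k^2,\qquad \textstyle\sum_k d_k=0,\qquad a_k^2+b_k^2=1-p_k,\qquad W_{kk}=p_k+id_k .
\]
For K1, the element $W$ lies in the double coset $NSN$, because $PSL(2,7)=N\cup NSN$. So each $|W_{kk}|^2$ equals $0.1076$, $0.3493$ or $0.5431$. In the order of table~\ref{tab1} this gives
\[
|d_1|=0.320,\qquad|d_2|\in\{0.256,0.555,0.708\},\qquad|d_3|\in\{0.300,0.576,0.725\}.
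\]
Up to $a\leftrightarrow b$, the only combination with zero sum is $d=(0.320,0.256,-0.576)$. It has $(b_k^2)=(0.008,0.270,0.722)$. The condition $s_{13}^2\le0.025$ then forces an entry above 0.69 in the third column, which is not viable.

For V8, the identity $W+W^{-1}=Z+1$ gives $\tr\,TW+\tr\,TW^{-1}=\omega+\varphi$. The numbers $1$ and $\varphi$ are linearly independent over $\mathbb Q(\omega)$. Comparison with (\ref{traces}) then shows that the two traces are $\omega$ and $\varphi$. Their difference is
\[
2i\,(d_0+e^{2\pi i/5}d_++e^{-2\pi i/5}d_-)=\pm(\varphi-\omega),
\]
so $(d_0,d_+,d_-)=\mp(0.627,0.243,-0.870)$. The state $\nu_3$ is the one with $p_+=0.547$. Hence $s_{13}^2\ge(1-p_+-|d_+|)/2>0.10$, which is not viable.

\emph{H1 and H2.} Here $v$ is an axis of order three. The subgroups of order 36 and 72 have no such axes, so $\bar G=\Sigma(216)$. In both cases $\nu_3$ is an axis of order two. Using the group, I can arrange $v=e_3$ and $\nu_3=(0,1,-1)/\sqrt2$.

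For H1, $\nu_2$ is then one of the axes $(\omega^a,1,1)/\sqrt3$. For H2, the frame belongs to one of the three cyclic groups of order four that contain the involution with axis $\nu_3$. In either case $\diag(\omega,1,1)$ permutes the three options. So I can take
\[
\nu_1=(c_0,\ s_0/\sqrt2,\ s_0/\sqrt2),\qquad\nu_2=(-s_0,\ c_0/\sqrt2,\ c_0/\sqrt2),
\]
with $c_0^2=1-s_0^2$. Here $s_0^2=1/3$ for H1 and $s_0^2=(3-\sqrt3)/6$ for H2.

The CP transformation permutes the twelve axes and fixes $e_3$. It therefore fixes or exchanges $e_1$ and $e_2$. If it exchanges them, $s_{13}^2=1/4$. Otherwise $X\propto\diag(1,\omega^a,\omega^b)$, and all such $X$ are consistent. The electron state is then $(\cos\xi,\omega^{-a}\sin\xi,0)$, so $\sin^2\xi=2s_{13}^2$ and
\begin{equation}\label{hess}
s_{12}^2c_{13}^2=s_0^2(1-2s_{13}^2)+c_0^2s_{13}^2+2\kappa\,s_0c_0\,s_{13}\sqrt{1-2s_{13}^2},\qquad\kappa\in\{\pm1,\pm\tfrac12\}.
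\end{equation}
For H1 this gives $s_{12}^2<0.274$ or $s_{12}^2>0.40$. For H2 with $\kappa\neq1/2$ it gives $s_{12}^2<0.17$ or $s_{12}^2>0.338$. For H2 with $\kappa=1/2$, $s_{12}^2$ runs from 0.2808 to 0.2907 over the range of $\theta_{13}$. This is pattern C.

\emph{V2.} The elements $Z$, $T$ and $TZ$ have orders 2, 3 and 5, so they generate $A_5$. I take the icosahedral group with threefold axes along $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(\pm\varphi,\pm\varphi^{-1},0)$. Its twofold axes are the $e_j$ and the cyclic permutations of $(\pm\varphi,\pm1,\pm\varphi^{-1})/2$. Let $v=e_2$. Up to complex conjugation, the frame is given by the columns of
\begin{equation}\label{Unu}
U_\nu=\begin{pmatrix}c&-s/\sqrt2&-s/\sqrt2\\ s&c/\sqrt2&c/\sqrt2\\0&-i/\sqrt2&i/\sqrt2\end{pmatrix},\qquad c=\frac{\varphi}{\sqrt3},\quad s=\frac1{\sqrt3\,\varphi}.
\end{equation}
Write the electron state as $(\cos\xi,0,e^{i\psi}\sin\xi)$. Its Bloch vector is given by $x+iy=e^{i\psi}\sin2\xi$ and $z=\cos2\xi$. Taking scalar products with the frame yields
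\begin{equation}\label{bloch}
|U_{e1}|^2=\frac{c^2}2(1+z),\qquad 2|U_{e3}|^2=1-|U_{e1}|^2-s\,y,\qquad J=\frac{c^2s}{4}\,x .
\end{equation}

Suppose that $\bar G=A_5$. This group is real and is its own normalizer in $PU(3)$. So $X$ lies in the diagonal four-group, and the mirror is $y=0$ or $x=0$. The first gives $|U_{e2}|=|U_{e3}|$. The second gives $\sin\delta=0$, and (\ref{gamma}) with $\gamma=28.38^\circ$ and $\chi>7.2^\circ$ then implies $\theta_{12}>35.5^\circ$ or $\theta_{12}<21.2^\circ$. Neither is viable.

Hence $\bar G=A_6$. The diagonal four-group defines the $z$-direction. By the lemma, the second four-group containing $Z$ has axes $(1,0,\pm e^{i\psi_0})/\sqrt2$. Their squared overlaps with the axis $(\varphi,1,\varphi^{-1})/2$ are $(3\pm2\cos\psi_0)/8$. Eq.~(\ref{overlap}) then requires $\cos\psi_0=\pm1/2$. Both signs occur, since complex conjugation exchanges them and preserves $A_5$.

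The possible mirrors are thus $z=\pm(\sigma x+\sqrt3y)/2$ with $\sigma=\pm1$. By (\ref{bloch}), $\sigma$ affects only the sign of $J$, so I set $\sigma=1$. The mirrors are parametrized by
\begin{equation}\label{mirror}
x+iy=e^{i\pi/3}\left(\frac{\cos2\theta}{\sqrt2}+i\sin2\theta\right),\qquad z=\pm\frac{\cos2\theta}{\sqrt2}.
\end{equation}
For the lower sign, (\ref{bloch}) gives $s_{13}^2>0.18$. For the upper sign it gives (\ref{B}), where I use $\varphi^2+3\varphi^{-1}=2\sqrt5$. Numerically,
\[
s_{13}^2=0.28183-0.27821\cos(2\theta-18.70^\circ).
\]
The range of $\theta_{13}$ has two branches of solutions. For $-4^\circ<2\theta<-1^\circ$ one finds $|U_{e1}|^2>0.74$, which is not viable. For $38.4^\circ<2\theta<41.4^\circ$, $s_{12}^2$ runs from 0.3082 to 0.3148. This is pattern B.

The eigenvalues of $T$ are proportional to $(1,\omega,\omega^2)$, so no two of them have ratio $\pm1$. Neutrinos must therefore be Dirac particles. The existence of a consistent $X$ with this mirror is shown in the next section.
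\end{proof}

\section{A theory with $\Sigma(360\times3)$ and CP}

Put $\eta=e^{i\pi/3}$, $q=(\varphi^{-1},\varphi,1)/2$ and $u=(1,0,\eta)/\sqrt2$. The half-turns about $e_1$, $e_2$, $e_3$ and $q$ generate the group $A_5$ used above. This is a maximal subgroup of $A_6$, so adding $Z_u$ gives $G_f=\Sigma(360\times3)$.

The residual symmetries are $G_\nu=Z_3$, generated by $T$, and $G_e=Z_2\times CP$, generated by $Z=\diag(-1,1,-1)$ and $X$, where
\begin{equation}
T=\frac12\begin{pmatrix}\varphi&1&\varphi^{-1}\\1&-\varphi^{-1}&-\varphi\\-\varphi^{-1}&\varphi&-1\end{pmatrix},\qquad
X=\frac1{\sqrt2}\begin{pmatrix}1&0&\eta\\0&\eta(\varphi^{-1}+\eta)&0\\ \eta&0&-\eta^2\end{pmatrix}.
\end{equation}
The matrix $T$ is the rotation by $2\pi/3$ about $(\varphi,\varphi^{-1},0)$, and $U_\nu$ in (\ref{Unu}) diagonalizes it. The matrix $X$ is symmetric and commutes with $Z$. It is unitary because $|\varphi^{-1}+\eta|^2=2$.

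Consistency can be checked on the five generators. Up to phases, the map $w\mapsto Xw^*$ acts as
\[
e_1\leftrightarrow u,\qquad e_2\mapsto e_2,\qquad e_3\mapsto Z_{e_1}u,\qquad q\mapsto\tfrac12(1,\eta\varphi,\eta^{-1}\varphi^{-1})\propto Z_{e_1}Z_u\,q .
\]
The last step uses $\eta(\varphi^{-1}-\eta)=\eta^{-1}\varphi^{-1}(\varphi^{-1}+\eta)$. All images are axes of $G_f$, so $XG_f^*X^\dagger=G_f$.

One can write $X=\Omega\Omega^T$, and the mixing matrix is then
\begin{equation}
U=\begin{pmatrix}\cos\theta&0&\sin\theta\\0&1&0\\-\sin\theta&0&\cos\theta\end{pmatrix}\Omega^\dagger U_\nu,\qquad
\Omega=\begin{pmatrix}\cos\frac\pi8&0&-i\sin\frac\pi8\\0&\sqrt{X_{22}}&0\\ \eta\sin\frac\pi8&0&i\eta\cos\frac\pi8\end{pmatrix}.
\end{equation}
The electron state has the Bloch vector (\ref{mirror}) with the upper sign. This realizes (\ref{B}) and completes the proof of Theorem~\ref{main}.

The fixed row by itself is known from $A_5$ without CP~\cite{GPST}, where an angle and a phase are free and $\theta_{12}$ is not predicted. The extension to $A_6$ supplies a CP transformation that fixes the phase at a viable value.

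This CP transformation exchanges the two classes of elements of order three in $A_6$, so it is not class-inverting. Such transformations restrict the admissible field content~\cite{Chen}, as they do for $\Delta(3n^2)$ in~\cite{HMM}. A consistent choice assigns the lepton doublets, the right-handed charged leptons and the right-handed neutrinos to $\mathbf3$, and the symmetry-breaking fields to $\mathbf3\otimes\bar{\mathbf3}=\mathbf1+\mathbf8$. With $U_e=U_\nu U^\dagger$, the matrices
\[
m_l=U_e\,\diag(m_e,m_\mu,m_\tau)\,U_e^\dagger,\qquad m_\nu=U_\nu\,\diag(m_1,m_2,m_3)\,U_\nu^\dagger
\]
are invariant under $G_e$ and $G_\nu$, respectively, for any masses. The center $Z_3$ of $G_f$ stays unbroken and forbids Majorana mass terms, similarly to the $\Delta(27)$ model of~\cite{Aranda}. I have not constructed a potential for the vacuum alignment.

\begin{table}[t]
\centering
\begin{tabular}{llccc}
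\hline
pattern & fixed & $s_{12}^2$ & $s_{23}^2$ & Dirac phase\\ \hline
A & first column & $\ge0.318$ & depends on $\alpha,\psi$ & eq.~(\ref{sumrule})\\ \hline
B & $\mu$ row & 0.311 & 0.446 & $\delta=139^\circ,\ 221^\circ$\\
  & $\tau$ row & 0.311 & 0.554 & $\delta=41^\circ,\ 319^\circ$\\ \hline
C & $\mu$ row & 0.286 & 0.511 & $\cos\delta=-0.62$\\
  & $\tau$ row & 0.286 & 0.489 & $\cos\delta=0.62$\\ \hline
\end{tabular}
\caption{The three patterns of Theorem~\ref{main} for $s_{13}^2=0.02237$. For B and C, $\cos\delta$ follows from the fixed value of $|U_{\ell1}|^2$.\label{tab2}}
\end{table}

Table~\ref{tab2} lists the predictions. In units of the error in (\ref{data}), $s_{12}^2$ lies 1.4 above the best fit for pattern B and at least 2.6 above it for pattern A. For pattern C it lies 3.3 below.

Both variants of B with $\sin\delta<0$ are inside the $3\sigma$ ranges of all four parameters for NO~\cite{nufit,bari}. The $\mu$ variant has $\delta=221^\circ$, close to the best fit, but its $s_{23}^2$ is near the lower $3\sigma$ limit. The $\tau$ variant has $s_{23}^2$ inside the $2\sigma$ range of~\cite{bari}, but $\delta$ outside it. I therefore do not claim that B has a better global fit than A.

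The $2\sigma$ ranges of~\cite{bari} for NO are
\[
0.2940\le s_{12}^2\le0.3160,\qquad0.4557\le s_{23}^2\le0.5594,\qquad0.920\le\delta/\pi\le1.647 .
\]
Over the whole range of $\theta_{13}$, pattern B keeps $s_{23}^2$ within 0.002 and $\delta$ within $2^\circ$ of the tabulated values. By Theorem~\ref{main}, no one-parameter pattern of any finite group satisfies all three ranges for a viable $\theta_{13}$.

\section{Conclusions}

I have determined all viable lepton mixing patterns with one free parameter that follow from residual symmetries of a finite flavor group and CP. For Majorana neutrinos with $m_3\neq0$, no group improves on $\Delta(6n^2)$: the first column obeys $|U_{e1}|=|U_{\mu1}|+|U_{\tau1}|$, and $s_{12}^2\ge1-2/(3c_{13}^2)$.

In the interval $0.291<s_{12}^2<0.316$ there is a single pattern. It comes from $\Sigma(360\times3)$, requires Dirac neutrinos, and fixes $\theta_{12}$, $\theta_{23}$ and $\delta$ in terms of $\theta_{13}$ up to discrete choices. Establishing $0.291<s_{12}^2<0.308$ would exclude this whole class of theories for every finite group. One would then need corrections to the residual symmetries, or a second free parameter as in~\cite{DLLP}.

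\begin{thebibliography}{99}
\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, NuFit 7.0, arXiv:2612.27390.
\bibitem{bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662.
\bibitem{review} C.~Hagedorn, \emph{Theories of Leptonic Flavor}, arXiv:1705.00684.
\bibitem{FG} R.~M.~Fonseca and W.~Grimus, arXiv:1405.3678.
\bibitem{HMV} C.~Hagedorn, A.~Meroni and L.~Vitale, arXiv:1307.5308.
\bibitem{YD15} C.-Y.~Yao and G.-J.~Ding, arXiv:1505.03798.
\bibitem{FHZ} F.~Feruglio, C.~Hagedorn and R.~Ziegler, arXiv:1211.5560.
\bibitem{HLS} M.~Holthausen, M.~Lindner and M.~A.~Schmidt, arXiv:1211.6953.
\bibitem{HMM} C.~Hagedorn, A.~Meroni and E.~Molinaro, arXiv:1408.7118.
\bibitem{series} G.-J.~Ding, S.~F.~King and T.~Neder, arXiv:1409.8005; C.-C.~Li, C.-Y.~Yao and G.-J.~Ding, arXiv:1601.06393.
\bibitem{Rong} S.-j.~Rong, arXiv:1604.08482.
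\bibitem{YD16} C.-Y.~Yao and G.-J.~Ding, arXiv:1606.05610.
\bibitem{JP} A.~S.~Joshipura and K.~M.~Patel, arXiv:1610.07903.
\bibitem{Dutta} D.~Dutta, S.~Goswami, M.~Kashav and K.~M.~Patel, arXiv:2601.18397.
\bibitem{DLLP} G.-J.~Ding, C.-C.~Li, J.-N.~Lu and S.~T.~Petcov, arXiv:2512.03809.
\bibitem{GPST} I.~Girardi, S.~T.~Petcov, A.~J.~Stuart and A.~V.~Titov, arXiv:1509.02502.
\bibitem{Blich} H.~F.~Blichfeldt, \emph{Finite Collineation Groups}, University of Chicago Press (1917).
\bibitem{GL} W.~Grimus and P.~O.~Ludl, arXiv:1110.6376.
\bibitem{facts} J.~H.~Conway et al., \emph{Atlas of Finite Groups}, Clarendon Press (1985); N.~D.~Elkies, \emph{The Klein quartic in number theory}, in \emph{The Eightfold Way}, Cambridge University Press (1999); M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign.\ Math.\ {\bf 55} (2009) 235.
\bibitem{HS} D.~Hernandez and A.~Yu.~Smirnov, arXiv:1204.0445.
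\bibitem{Chen} M.-C.~Chen, M.~Fallbacher, K.~T.~Mahanthappa, M.~Ratz and A.~Trautner, arXiv:1402.0507.
\bibitem{Aranda} A.~Aranda, C.~Bonilla, S.~Morisi, E.~Peinado and J.~W.~F.~Valle, arXiv:1307.3553.
\end{thebibliography}
\end{document}
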